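# A direct proof of stability for the unitary groups of the Roe algebras of $\mathbb Z^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato, Kishimoto and Tsutaya proved that $\mathrm U_1(A)\to \mathrm U_\infty(A)$ is a homotopy equivalence when $A$ is the uniform Roe algebra or the Roe algebra of $\mathbb Z^n$. Their proof rests on Rieffel's theory of topological stable rank. We replace that theory by an explicit deformation, which works because a shifted band matrix becomes nilpotent when compressed to well-separated slabs. We also give a short proof of their product decompositions for $n=1,2$, which works for every $n$.

## 1. Introduction

Let $H=\ell^2(\mathbb Z^n)\otimes H_0$. The *propagation* of an operator $a=(a_{x,y})$ on $H$ is
$$\operatorname{prop}(a)=\sup\{\|x-y\|_1 : a_{x,y}\neq0\}.$$
Let $D$ be the norm closure of the bounded operators of finite propagation.

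- For $H_0=\mathbb C$, the algebra $D$ is the *uniform Roe algebra* $C^*_u(|\mathbb Z^n|)$.
- For $H_0=\ell^2(\mathbb N)$, the *Roe algebra* $C^*(|\mathbb Z^n|)$ is the closure of the finite propagation operators with compact entries. It is an ideal of $D$.

Tensoring with the projection onto the first basis vector of $\ell^2(\mathbb N)$ gives an inclusion $\iota\colon C^*_u(|\mathbb Z^n|)\to C^*(|\mathbb Z^n|)$.

For a $C^*$-algebra $A$, unital or not, $\mathrm{GL}_d(A)$ and $\mathrm U_d(A)$ are the groups of invertible and unitary elements of $1+M_d(A)$. Their colimits under $g\mapsto g\oplus1$ are $\mathrm{GL}_\infty(A)$ and $\mathrm U_\infty(A)$. We put $\mathrm U=\mathrm U_\infty(\mathbb C)$ and read the indices of $K$-groups modulo 2. The symbol $\prod^\circ$ denotes the colimit of the finite products.

**Theorem 1.** *Let $n\ge1$, and let $A$ be $C^*_u(|\mathbb Z^n|)$ or $C^*(|\mathbb Z^n|)$. For $1\le d\le\infty$, the inclusions*
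$$\mathrm{GL}_1(A)\to\mathrm{GL}_d(A),\qquad \mathrm U_1(A)\to\mathrm U_d(A)$$
*are homotopy equivalences. In particular, $\pi_i\mathrm{GL}_1(A)\cong\pi_i\mathrm U_1(A)\cong K_{i+1}(A)$ for all $i\geq 0$.*

**Theorem 2.** *Let $n\geq1$ and $V_j=\ker K_j(\iota)$. Then $V_0$ and $V_1$ are rational vector spaces, and there are homotopy equivalences of infinite loop spaces*
$$\mathrm{GL}_1(C^*_u(|\mathbb Z^n|))\simeq \mathrm U_1(C^*_u(|\mathbb Z^n|))\simeq \Omega^n\mathrm U\times V_1\times\prod_{i\ge1}^{\circ}\big(K(V_0,2i-1)\times K(V_1,2i)\big).$$
*The factor $V_1$ is discrete, and $\Omega^n\mathrm U$ is equivalent to $\mathbb Z\times B\mathrm U$ for odd $n$ and to $\mathrm U$ for even $n$.*

*For $n=1$, we have $V_1=0$ and $V_0=\ell^\infty(\mathbb Z,\mathbb Z)_S$, the coinvariants of the shift. For $n=2$, we have $V_1=K_1(C^*_u(|\mathbb Z^2|))$.*

### Previous results

Theorem 1 is the main theorem of Kato, Kishimoto and Tsutaya [KKT, Theorem 1.1]. They deduce it from the isomorphisms $A\cong M_d(A)$ and two theorems of Rieffel:

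- the estimate $\operatorname{tsr}(B\rtimes\mathbb Z)\le\operatorname{tsr}(B)+1$ for topological stable rank [Ri1, Theorem 7.1];
- stability for tsr-boundedly divisible algebras [Ri2, Theorem 4.13].

The deduction is short, but the homotopy theory is all inside the second of these theorems. I know of no other proof in the literature. The criterion of Jiang [J], reproved by Hua [Hua], requires $\mathcal Z$-stability. This fails for $C_u^*(|\mathbb Z^n|)$, which contains the compact operators as an ideal. The recent criterion of [EHSSTW] again uses Rieffel's theorem.

The cases $n=1,2$ of Theorem 2 are [KKT, Theorems 1.2 and 1.3], and the case $n\ge3$ is left open there. The relevant $K$-theory is now known for all $n$. Fanning and Aktas [FA] computed $K_*(C^*_u(|\mathbb Z^n|))$ using the Proietti–Yamashita spectral sequence and group homology. Ewert and Meyer [EM] described the surjection $K_*(C(\mathbb T^n))\to K_*(C^*(|\mathbb Z^n|))$.

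### What is new

The main contribution is the proof of Theorem 1. It rests on the formula
$$(1+th)^{-1}(h+tP),\qquad 0\le t\le 1,$$
where $h$ is a shifted and rescaled copy of the given matrix and $P$ is a diagonal projection. Both factors are invertible by a geometric series. The proof of the homotopy equivalences uses no stable rank, fibrations, connectivity estimates, crossed products or $K$-theory. It treats both algebras, all $n$ and all homotopy groups at once. Its only outside input is the standard passage from weak equivalences to homotopy equivalences.

For Theorem 2, we obtain the splitting from two explicit $*$-homomorphisms, and rationality from division with remainder. This needs neither the Segal–Wilson group, nor separate calculations for each $n$, nor a spectral sequence. I claim no novelty for the $K$-groups themselves. No result of [KKT], [FA] or [EM] is assumed.

## 2. Proof of Theorem 1

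In both cases, $A$ is a closed ideal of the unital algebra $D$, and the finite propagation elements of $A$ are dense in $A$. Fix a finite $d\ge2$, and let $e_{ij}$ be the matrix units of $M_d(\mathbb C)$. Write
$$G=\mathrm{GL}_d(A),\qquad G_1=\mathrm{GL}_1(A)=G\cap(1+A\otimes e_{11}).$$
The group $G$ is open in the affine space $1+M_d(A)$. Operators on $H$ act diagonally on $H^d=H\otimes\mathbb C^d$.

We will deform a matrix until it is the identity outside a set of sites of density $1/d$. What remains then fits into one copy of $H$.

**Lemma 3.** *For an integer $r\ge2$, let*
$$X_r=\{g\in G:\ \|g\|<r,\ \operatorname{prop}(g^{-1})<r\}.$$
*The inclusion $X_r\to G$ is homotopic to a map into $G_1$, by a homotopy that keeps $X_r\cap G_1$ inside $G_1$.*

*Proof.* Let $T\in D$ be the unitary that translates by $(r,0,\dots,0)$. Let $Q\in D$ be the projection onto the sites $x$ with
$$x_1\bmod 2rd\ \in\ \{0,1,\dots,2r-1\},$$
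and let $P=1-Q$. The sites of $P$ form slabs of width $2r(d-1)$, separated by gaps of width $2r$.

**Step 1: make $g$ the identity on the range of $P$.** For $g\in X_r$, put $h=r^{-1}T^{-1}g$. Since $\|h\|<1$, the element $1+th$ is invertible in $M_d(D)$ for $0\le t\le1$.

The $(x,y)$ entry of $h^{-1}=rg^{-1}T$ vanishes unless $0<x_1-y_1<2r$. Thus $h^{-1}$ strictly increases the first coordinate, and it cannot jump over a gap. It follows that
$$(Ph^{-1}P)^{2r(d-1)}=0 .$$
So $h^{-1}P$ is nilpotent, and $h+tP=h(1+th^{-1}P)$ is also invertible in $M_d(D)$. Noting that $1\in X_r$, define
$$\gamma_t(g)=(1+th)^{-1}(h+tP),\qquad F_t(g)=\gamma_t(1)^{-1}\gamma_t(g).$$
These are invertible and depend continuously on $(t,g)$. We have $\gamma_0(g)=h$ and $\gamma_1(g)P=(1+h)^{-1}(h+1)P=P$. Hence
$$F_0(g)=g,\qquad F_1(g)P=P.$$

Since $g\equiv1$ modulo the ideal $M_d(A)$, also $\gamma_t(g)\equiv\gamma_t(1)$. Therefore $F_t(g)\in G$. If $g\in G_1$, then $\gamma_t(g)$ and $\gamma_t(1)$ are block diagonal on $H\oplus H^{d-1}$ with the same second block. In that case $F_t(g)\in G_1$.

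**Step 2: remove the off-diagonal block.** Put $f=F_1(g)$ and
$$b=PfQ=P(f-1)Q\in M_d(A).$$
Then $b^2=0$, and $fb=b$ because $fP=P$. So $f-tb=f(1-tb)$ is a path in $G$ from $f$ to
$$f'=P+QfQ=1+Q(f-1)Q .$$
If $f\in G_1$, the path stays in $G_1$.

**Step 3: rotate into the first copy of $H$.** The projections $T^{2(j-1)}QT^{-2(j-1)}$, for $1\le j\le d$, are mutually orthogonal and sum to $1$. Hence
$$v=\sum_{j=2}^d T^{2(j-1)}Q\otimes e_{1j}$$
is a partial isometry with
$$v^*v=Q\otimes(1-e_{11}),\qquad vv^*=P\otimes e_{11}.$$
These two projections are orthogonal to each other and to $Q\otimes e_{11}$. So the unitary $W_\theta=\exp(\theta(v-v^*))\in M_d(D)$ is the identity on the range of $Q\otimes e_{11}$. It sends each $\xi$ in the range of $v^*v$ to $(\cos\theta)\xi+(\sin\theta)v\xi$. In particular,
$$W_{\pi/2}(Q\otimes1)W_{\pi/2}^*=Q\otimes e_{11}+P\otimes e_{11}=1\otimes e_{11}.$$

The path $W_\theta f'W_\theta^*$, for $0\le\theta\le\pi/2$, lies in $G$ because $A$ is an ideal. By the last identity, it ends in $G_1$. If $f'\in G_1$, then $f'-1$ is supported on $Q\otimes e_{11}$, so the path is constant.

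All three paths depend continuously on $g$. Their concatenation is the required homotopy. ∎

**Proof of Theorem 1.** Let $\varphi\colon(\Delta^k,\partial\Delta^k)\to(G,G_1)$ be a map of pairs, where $k\ge0$. Put $\psi(z)=\varphi(z)^{-1}$. By compactness, there is $\varepsilon>0$ such that the $\varepsilon$-neighbourhood of $\psi(\Delta^k)$ in $1+M_d(A)$ lies in $G$.

Subdivide $\Delta^k$ so that $\psi$ varies by less than $\varepsilon/2$ on each simplex. At each vertex $z$, choose $\psi'(z)\in1+M_d(A)$ of finite propagation with $\|\psi'(z)-\psi(z)\|<\varepsilon/2$. If $z\in\partial\Delta^k$, choose it in $1+A\otimes e_{11}$. Extend $\psi'$ affinely over the simplices.

The values of $\psi'$ have uniformly bounded propagation, and the straight-line homotopy from $\psi$ to $\psi'$ is a homotopy of maps into $(G,G_1)$. Taking inverses deforms $\varphi$ to a map with image in $X_r$, for some large $r$. Lemma 3 then deforms it into $G_1$, still through maps of pairs. Hence $G_1\to G$ is a weak homotopy equivalence. Every compact subset of $\mathrm{GL}_\infty(A)$ lies in some $\mathrm{GL}_d(A)$, so the same holds for $d=\infty$.

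The rest is standard and applies to any $C^*$-algebra. Each $\mathrm{GL}_d(A)$ is open in an affine Banach space, so it is a metrizable absolute neighbourhood retract. Such spaces have CW homotopy type, and closed inclusions between them are cofibrations [Hu, M]. Thus $\mathrm{GL}_\infty(A)$ is equivalent to the mapping telescope of the $\mathrm{GL}_d(A)$, and it has CW homotopy type too. By Whitehead's theorem, our weak equivalences are homotopy equivalences.

The deformation retractions $g\mapsto g(g^*g)^{-t/2}$ of $\mathrm{GL}_d(A)$ onto $\mathrm U_d(A)$ commute with the inclusions. This gives the unitary statement. Finally, $\pi_i\mathrm U_\infty(A)\cong K_{i+1}(A)$ by Bott periodicity. ∎

**Remark.** The same proof works for every finitely generated group $\Gamma$ with a surjective homomorphism $\chi\colon\Gamma\to\mathbb Z$. Choose generators on which $|\chi|\le1$, and an element $\tau$ with $\chi(\tau)=1$. Replace $x_1$ by $\chi(x)$, and let $T$ be right translation by $\tau^r$. For example, Theorem 1 holds for finitely generated nonabelian free groups.

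## 3. Proof of Theorem 2

Besides the basic properties of $K$-theory [B], we use three classical facts.

**(a) The Pimsner–Voiculescu sequence** ([PV], [B, §10]). For an automorphism $\alpha$ of a $C^*$-algebra $B$, there is an exact sequence, natural for equivariant $*$-homomorphisms,
$$K_j(B)\xrightarrow{1-\alpha_*}K_j(B)\to K_j(B\rtimes\mathbb Z)\xrightarrow{\ \partial\ }K_{j-1}(B)\xrightarrow{1-\alpha_*}K_{j-1}(B).$$

**(b) Bott periodicity** [B, §9]. There is a natural weak equivalence $\mathrm U_\infty(B)\to\Omega^2\mathrm U_\infty(B)$. So $\mathrm U_\infty(B)$ is the zeroth space of an $\Omega$-spectrum $E(B)$, natural in $B$, with
$$\pi_iE(B)=K_{i+1}(B),\qquad E(C_0(\mathbb R^n))\simeq\Omega^nE(\mathbb C).$$
This is the infinite loop structure meant in Theorem 2, as in [KKT]. The groups $\mathrm U_1$ and $\mathrm{GL}_1$ inherit it through Theorem 1.

**(c) Rational spectra split.** If all homotopy groups of a spectrum $E$ are rational vector spaces, then $E$ is equivalent to the wedge of Eilenberg–MacLane spectra $\bigvee_i\Sigma^iH(\pi_iE)$. Hence $\Omega^\infty E\simeq\prod^\circ_{i\ge0}K(\pi_iE,i)$ as infinite loop spaces. This is the standard consequence of Serre's finiteness theorem for the stable homotopy groups of spheres [S].

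### Setup

Let $\mathcal K$ be the compact operators on $\ell^2(\mathbb N)$. For $0\le m\le n$, let $\mathbb Z^m$ translate the first $m$ coordinates of $\mathbb Z^n$, and put
$$B_m=\ell^\infty(\mathbb Z^n)\rtimes\mathbb Z^m\ \subset\ A_m=\ell^\infty(\mathbb Z^n,\mathcal K)\rtimes\mathbb Z^m .$$
Passing from $m$ to $m+1$ is a crossed product by $\mathbb Z$. Under the usual crossed product description of Roe algebras [Roe, Theorem 4.28], the inclusion $B_n\subset A_n$ is $\iota$.

Taking ranks pointwise gives
$$K_0(B_0)=\ell^\infty(\mathbb Z^n,\mathbb Z)\ \subset\ K_0(A_0)=\operatorname{Map}(\mathbb Z^n,\mathbb Z),\qquad K_1(B_0)=K_1(A_0)=0. \tag{1}$$
To see this, consider the von Neumann algebras $N_\rho=\prod_xM_{\rho(x)}(\mathbb C)\subset A_0$, for $\rho\colon\mathbb Z^n\to\{1,2,\dots\}$. They have $K_1=0$. Projections over $N_\rho$ are classified by their rank functions, so $K_0(N_\rho)$ consists of the integer functions bounded in absolute value by a multiple of $\rho$. Now $B_0=N_1$, and the directed union of the $N_\rho$ is dense in $A_0$. Continuity of $K$-theory gives (1).

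The two parts of the decomposition come from the algebras
$$I_m=C_0\big((\mathbb T\setminus\{1\})^m\big)\ \subset\ C(\mathbb T^m)=\mathbb C\rtimes\mathbb Z^m\ \subset\ B_m$$
and
$$J_m=\{f\in C([0,1],A_m):\ f(0)=0,\ f(1)\in B_m\}.$$
Thus $I_m\cong C_0(\mathbb R^m)$, and $J_m$ is the mapping cone of $B_m\subset A_m$.

The next lemma is known; see [EM]. We prove it by the induction used in [KKT, Lemma 7.2], keeping track of the generator.

**Lemma 4.** *The inclusion $I_n\to A_n$ induces an isomorphism on $K$-theory.*

*Proof.* We prove the following by induction on $m$:

- $K_{m+1}(A_m)=0$;
- $K_m(A_m)\cong\operatorname{Map}(\mathbb Z^{n-m},\mathbb Z)$, compatibly with translations of the last $n-m$ coordinates;
- $K_m(I_m)\cong\mathbb Z$ maps isomorphically onto the constant functions.

Since $K_{m+1}(I_m)=0$, the case $m=n$ is the lemma. The case $m=0$ follows from (1).

Let $m<n$, and let $\alpha$ translate coordinate $m+1$. On $\operatorname{Map}(\mathbb Z^{n-m},\mathbb Z)$, the map $1-\alpha_*$ is onto, by taking partial sums. Its kernel is $\operatorname{Map}(\mathbb Z^{n-m-1},\mathbb Z)$. By (a), $K_m(A_{m+1})=0$ and $\partial$ identifies $K_{m+1}(A_{m+1})$ with this kernel. The identification commutes with the remaining translations, by naturality.

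The automorphism $\alpha$ is trivial on $I_m$, so $I_m\rtimes\mathbb Z=I_m\otimes C(\mathbb T)$. Because $K_{m+1}(I_m)=0$, both maps in
$$K_{m+1}(I_{m+1})\to K_{m+1}(I_m\otimes C(\mathbb T))\xrightarrow{\ \partial\ }K_m(I_m)$$
are isomorphisms. For the first, use the split extension $0\to I_{m+1}\to I_m\otimes C(\mathbb T)\to I_m\to0$. For the second, use (a). Naturality of $\partial$ for $I_m\to A_m$ now shows that $K_{m+1}(I_{m+1})$ maps isomorphically onto the constants. ∎

**Lemma 5.** *The groups $K_j(J_n)$ are rational vector spaces, and evaluation at $1$ maps $K_j(J_n)$ isomorphically onto $V_j\subset K_j(B_n)$.*

*Proof.* The extension $0\to C_0((0,1),A_m)\to J_m\to B_m\to0$ gives the mapping cone sequence
$$K_{j+1}(B_m)\to K_{j+1}(A_m)\to K_j(J_m)\to K_j(B_m)\to K_j(A_m).$$
For $m=n$, the first arrow is onto by Lemma 4, since $I_n\subset B_n$. This proves the second assertion.

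For $m=0$, the sequence and (1) give
$$K_0(J_0)=0,\qquad K_1(J_0)=\operatorname{Map}(\mathbb Z^n,\mathbb Z)\big/\ell^\infty(\mathbb Z^n,\mathbb Z).$$
Multiplication by an integer $k\geq1$ is bijective on this quotient. It is injective because $f$ is bounded whenever $kf$ is. It is surjective because $f-k\lfloor f/k\rfloor$ is bounded.

Next, $J_m\rtimes\mathbb Z=J_{m+1}$. Indeed, crossed products by $\mathbb Z$ preserve inclusions, so $J_m\rtimes\mathbb Z$ is a subalgebra of $C([0,1],A_{m+1})$. It lies in $J_{m+1}$, contains $C_0((0,1),A_{m+1})$, and maps onto $B_{m+1}$.

By (a) and the five lemma, if multiplication by $k$ is bijective on $K_*(J_m)$, it is bijective on $K_*(J_{m+1})$. Induction on $m$ finishes the proof. ∎

**Proof of Theorem 2.** By Lemmas 4 and 5, the $*$-homomorphisms $I_n\to B_n$ and $J_n\to B_n$ induce an isomorphism
$$K_*(I_n)\oplus K_*(J_n)\cong K_*(B_n).$$
So $E(I_n)\vee E(J_n)\to E(B_n)$ is an equivalence of spectra. By (b), $\Omega^\infty E(I_n)\simeq\Omega^n\mathrm U$. By Lemma 5, the groups $\pi_iE(J_n)\cong V_{i+1}$ are rational vector spaces, so (c) applies to $E(J_n)$. We obtain an equivalence of infinite loop spaces
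$$\mathrm U_\infty(B_n)\simeq\Omega^n\mathrm U\times\prod_{i\ge0}^\circ K(V_{i+1},i).$$
Both sides have CW homotopy type. Together with Theorem 1, this is the stated decomposition.

For $n=1$, (a) and (1) give $K_0(B_1)=\ell^\infty(\mathbb Z,\mathbb Z)_S$ and $K_1(B_1)=\mathbb Z$. Since $K_0(A_1)=0$, we have $V_0=\ell^\infty(\mathbb Z,\mathbb Z)_S$. The group $V_1$ is a divisible subgroup of $\mathbb Z$, so it is zero. For $n=2$, we have $K_1(A_2)=0$, so $V_1=K_1(B_2)$. ∎

**Remark.** By Lemma 4, the composite $\mathrm U_\infty(I_n)\to\mathrm U_\infty(B_n)\to\mathrm U_\infty(A_n)$ is a homotopy equivalence. With Theorem 1, this shows that
$$\mathrm U_d(C^*_u(|\mathbb Z^n|))\to\mathrm U_d(C^*(|\mathbb Z^n|))$$
has a homotopy section for all $d$ and $n$. The homotopy groups of its homotopy fibre are the rational vector spaces $V_{i+1}$. So both parts of [KKT, Question 7.1] have a positive answer for $\Gamma=\mathbb Z^n$.

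**Sources of ideas.** Multiplying by a unitary to produce a nilpotent element is a familiar device in proofs of stable rank one; see Rørdam [Rø]. The rotation in Step 3 is of the standard kind used, for example, by Kuiper [Ku]. The module of all functions on the group, used in Lemma 5, also enters the homology computation of [FA].
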